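# The Price of $k$-wise Independence in Combinatorial Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much of the optimal revenue in an auction of $m$ items depends on the bidders being mutually independent. For one item, Gravin and Wang (2024) showed that Myerson's mechanism can collapse under a pairwise independent prior, while other auctions keep a constant fraction of the optimum. We study the best guarantee of any truthful combinatorial auction over all $k$-wise independent priors with given, arbitrary marginals.

For every fixed $k\ge2$, the optimal loss factor is $(\log m)^{\alpha+o(1)}$. The exponent $\alpha$ equals $0$ for additive valuations, $1/k$ for constrained additive valuations, $1/2$ for submodular and XOS valuations, and $1$ for subadditive valuations. With complements the loss is $m^{1/2+o(1)}$. For additive bidders, pairwise independence secures one sixth of the optimum. For submodular bidders the loss is $\Theta(\sqrt{\log m})$ for all $2\le k\le m^{1/13}$, even if the seller knows the joint prior. In each of these classes except the first, no finite degree of independence protects a constant fraction of the optimal revenue.

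## 1 Introduction

Most revenue guarantees in Bayesian mechanism design are proved for product priors. A seller can estimate the distribution of each bidder and check small groups of bidders for dependence. She has no realistic way to confirm that all bidders are mutually independent. It therefore matters which guarantees survive when only every $k$ bidders are independent.

For one item the known answers are reassuring. Caragiannis, Gravin, Lu and Wang [8] proved that sequential posted prices remain approximately optimal under pairwise independence. Gravin and Wang [15] showed that Myerson's mechanism with $n$ bidders can lose a factor $\Omega(n)$ under pairwise independence, but only a constant under $3$-wise independence. They also showed that, for regular marginals, a second-price auction with a reserve needs only pairwise independence. So a single-item seller can avoid fragility by choosing another mechanism.

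With several items she cannot retreat to a simple format. If a bidder's values are correlated across items, simple mechanisms may earn an arbitrarily small fraction of the optimum [17]. This leads to the following question.

> **Question.** How much independence among bidders does optimal revenue require in a combinatorial auction, and how much is lost when that independence is missing?

### 1.1 Model: The Price of $k$-wise Independence

There are $m$ items and $n$ bidders. Bidder $i$ has a type $t_i$ in a finite set $T_i$, with known marginal distribution $\mathcal F_i$. The type determines her whole valuation, and we assume nothing about dependence across items.

Let $\mathfrak F_k$ be the set of joint priors with these marginals under which any $k$ types are independent. Let $\mathbf F_{ind}$ be the product prior. We write $\mathcal M(\mathbf F)$ for the expected revenue of a mechanism $\mathcal M$, and $\mathsf{OPT}(\mathbf F)$ for its maximum over truthful mechanisms.

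**Definition 1.** The *$k$-wise-robust revenue* of an instance is
$$\mathsf{Rob}_k=\sup_{\mathcal M\text{ truthful}}\ \inf_{\mathbf F\in\mathfrak F_k}\mathcal M(\mathbf F).$$
The *price of $k$-wise independence* $\Pi_k(m)$ of a valuation class is the supremum of $\mathsf{OPT}(\mathbf F_{ind})/\mathsf{Rob}_k$ over its instances with $m$ items and any number of bidders.

Following [15], a mechanism is *$k$-wise-robust* if it keeps a constant fraction of $\mathcal M(\mathbf F_{ind})$ on every prior in $\mathfrak F_k$. Thus $\Pi_k$ is bounded exactly when the class admits mechanisms that are both approximately optimal and $k$-wise-robust.

### 1.2 Our Results

**Theorem 1.1.** *For every fixed $k\ge2$, the price of $k$-wise independence satisfies the bounds in Table 1.*

| Valuations | Lower bound | Upper bound |
|---|---|---|
| Additive | $1$ | $6$ |
| Constrained additive | $\Omega\big((\log m)^{1/k}/\log\log m\big)$ | $O\big((\log m)^{1/k}\big)$ |
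| Submodular, XOS | $\Omega(\sqrt{\log m})$ | $O(\sqrt{\log m})$ |
| Subadditive | $\Omega(\log m)$ | $O(\log m\,\log\log m)$ |
| Monotone | $\Omega(\sqrt{m/\log m})$ | $O(\sqrt m\,\log m)$ |

*Table 1: Bounds on $\Pi_k(m)$. All lower bounds hold even for a seller who knows the joint prior.*

1. For additive bidders pairwise independence is enough, whatever the marginals are.
2. For constrained additive bidders each extra degree of independence strictly helps, in the sense that $\Pi_{k+1}=o(\Pi_k)$. No finite degree is enough.
3. For submodular bidders, even $m^{1/13}$-wise independence is asymptotically no better than pairwise independence. The loss comes from incentives: for these valuations a standard rounding argument preserves a constant fraction of the optimal *welfare* under pairwise independence.
4. The upper bounds also hold against the best Bayesian incentive compatible mechanism for $\mathbf F_{ind}$. So Table 1 is the same for either benchmark.

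We leave open the lower-order gaps in the table. We also do not determine the price for unit-demand or gross substitutes bidders, who inherit the upper bounds of the second and third rows respectively. Our mechanisms are explicit, but we make no claim of computational efficiency.

**Techniques.** In the lower bounds, values range over $\Theta(\log m)$ scales of equal welfare. The seller earns from all scales only if high types do not envy the bundles of low types. Because items are scarce, a bidder's bundle carries information about the other bidders. Under the product prior, high types cannot exploit this information. Under a prior built from low-degree polynomials they can, and the revenue falls to that of a single scale.

For the upper bounds, we halve the prices in the interim menus of the optimal mechanism and let VCG resolve conflicts over items. The revenue of this auction has a lower bound at *every* profile, and each term of that bound involves only a few bidders.

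### 1.3 Related Work

The notion of $k$-wise-robustness is from [15], which builds on [8]. Pairwise independence has also been studied for matroid selection problems by Dughmi, Kalayci and Patel [12] and by Gupta, Hu, Kehne and Levin [16], and for prophet inequalities by Abdallah and Wajc [1]. The correlation-robust framework [5, 9] constrains only the marginals.

The multi-item approximation results of Yao [20], Cai, Devanur and Weinberg [6], and Cai and Zhao [7] against the Bayesian optimum assume independence across both bidders and items. Chawla et al. [10] allow correlated items with independent bidders. They obtain logarithmic gaps, including $\Omega(\sqrt{\log m})$ for XOS valuations, between ex ante and sequential *item pricing*. Our lower bounds compare two priors and apply to all truthful mechanisms. Fu, Liaw, Lu and Tang [14] showed, in a different setting, that information available to a buyer can sharply reduce revenue.

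Several of our tools are borrowed. Discounting a menu to absorb small errors is an idea attributed to Nisan [3]. It is combined with VCG in [11] and used against competition between bidders in [20]. We also use the ex ante relaxation [2], a core–tail decomposition [18], log-uniform prices [4], and the repeated squaring argument of Dütting, Kesselheim and Lucier [13]. Bundles that are disjoint only when their indices agree appear in communication lower bounds [19].

## 2 Preliminaries

A type $t$ has a monotone valuation $v_t:2^{[m]}\to\mathbb R_{\ge0}$ with $v_t(\emptyset)=0$. We abbreviate $v_{t_i}$ to $v_i$, and the value of a lottery is its expected value.

- Bidder $i$ is *constrained additive* if $v_i(S)=\max\{\sum_{j\in S'}v_{ij}:S'\subseteq S,\ S'\in\mathcal I_i\}$. Here $\mathcal I_i$ is a downward-closed family of *feasible* sets that does not depend on her type. She is *additive* if all sets are feasible.
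- A valuation is *XOS* if every bundle $X$ has weights $a_j\ge0$ such that $v(S)\ge\sum_{j\in S}a_j$ for all $S\subseteq X$, with equality at $S=X$. Submodular and constrained additive valuations are XOS.
- A valuation is *subadditive* if $v(S\cup S')\le v(S)+v(S')$ for all $S,S'$.

A mechanism is *truthful* if, for all reports of the others, reporting the true type maximizes a bidder's utility and makes it nonnegative. Utilities are taken in expectation over the mechanism's coins. We may assume that payments are nonnegative. Indeed, if the smallest payment available to a bidder is $-c<0$, then all her types have utility at least $c$, and we can add $c$ to all her payments.

Distinct types may share a valuation. This does not affect our lower bounds. Under a product prior a mechanism can redraw a type from the reported valuation, and under any prior access to types only helps the seller.

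**Lemma 2.1** ([8]). *If pairwise independent events have probabilities summing to $\lambda$, then at least one of them occurs with probability at least $\lambda/(1+\lambda)$.*

**Menus.** A *menu profile* gives each type $t\in T_i$ an option, which consists of a lottery $X_i(t)$ over bundles and a price $p_i(t)\ge0$. We require
$$v_t(X_i(t))-p_i(t)\ \ge\ \max\{0,\ v_t(X_i(t'))-p_i(t')\}\quad\text{for all }t,t'\in T_i,\tag{1}$$
$$\sum_i\Pr_{t_i\sim\mathcal F_i}[\,j\in X_i(t_i)\,]\le1\quad\text{for every item }j.\tag{2}$$
We write $p_i=p_i(t_i)$, and call an independent draw $X_i$ from $X_i(t_i)$ the *request* of bidder $i$.

Averaging an optimal mechanism over $t_{-i}$ gives a menu profile with $\sum_i\mathbf E[p_i]=\mathsf{OPT}(\mathbf F_{ind})$. The same averaging applies to a Bayesian incentive compatible, interim individually rational mechanism. For constrained additive bidders we assume that requests are feasible. Replacing each bundle of $X_i(t)$ by the best feasible subset for type $t$ preserves (1) and (2).

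**Lemma 2.2** (Discount auction). *Fix a menu profile, a set $A$ of bidders, and $\alpha\in(0,1]$. There is a truthful mechanism with nonnegative payments whose revenue at every type profile is at least*
$$\sum_{i\in A}\Big(\frac{\alpha p_i}{2}-\big[\alpha\,v_i(X_i(t_i))-v_i(Y_i)\big]\Big).$$
*Here $(Y_i)_{i\in A}$ is any random allocation with $v_\theta(Y_i)\le\alpha\,v_\theta(X_i(t_i))$ for all $i\in A$ and $\theta\in T_i$.*

*Proof.* Add the option $(\emptyset,0)$ to each menu. An *outcome* consists of an option $t'_i$ for each $i\in A$ and a random allocation $(Y_i')$ with $v_\theta(Y'_i)\le\alpha v_\theta(X_i(t_i'))$ for all $i\in A$ and $\theta\in T_i$. The set of outcomes is compact and does not depend on the reports.

Put $w_i=v_i(Y'_i)-\alpha p_i(t_i')/2$, and choose an outcome maximizing $\sum_iw_i$. Charge bidder $i$ the amount $\alpha p_i(t_i')/2$ plus her nonnegative Clarke payment for the values $w$. This is a VCG mechanism. It is individually rational because any bidder's part of an outcome can be replaced by the empty option.

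Let $u_i=v_i(X_i(t_i))-p_i$. By (1), the chosen outcome has $w_i\le\alpha u_i+\alpha p_i(t_i')/2$. Hence the revenue is at least $\max\sum_i w_i-\alpha\sum_iu_i$. Evaluating $\sum_i w_i$ at the outcome $(t_i,Y_i)_{i\in A}$ gives the bound. ∎

We record one case, for constrained additive bidders. Let $A=[n]$ and $\alpha=1/L$ for an integer $L$. If an item has at most $L$ requests, give it to each requester with probability $1/L$, and otherwise discard it. All types of a bidder are additive on her request, so Lemma 2.2 applies. It gives
$$\text{revenue}\ \ge\ \frac1L\sum_i\Big(\frac{p_i}2-\mathbf E\Big[\sum_{j\in X_i}v_{ij}\,\mathbb I[\text{at least $L$ others request }j]\Big]\Big),\tag{3}$$
where the expectation is over the requests at the given profile.

## 3 No Finite Degree of Independence Suffices

Each lower bound exhibits a prior $\mathbf F\in\mathfrak F_k$ with $\mathsf{OPT}(\mathbf F)\ll\mathsf{OPT}(\mathbf F_{ind})$. Worthless items can be added to reach exactly $m$ items.

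The first two constructions share the following frame. Let $\ell$ be large, $n=4^\ell$, and $N_s=n2^{-s}$, so that $N_s\ge2^\ell$ for $s\le\ell$. Each bidder independently has *level* $s\in\{1,\dots,\ell\}$ with probability $2^{-s}$. With the remaining probability she has the zero valuation. A type of level $s$ has valuation $2^s\hat v$, where the *normalized valuation* $\hat v$ is bounded by an absolute constant $C$.

Fix a prior and a truthful mechanism. Let $a_{is}$ and $u_{is}$ be the expected normalized value and the expected utility of bidder $i$, conditional on level $s$. Suppose that at level $s+1$ she can imitate level $s$ and obtain normalized value at least $a_{is}-e_{is}$ for the same expected payment. Then
$$u_{i,s+1}\ \ge\ u_{is}+2^sa_{is}-2^{s+1}e_{is}.\tag{4}$$

**Lemma 3.1.** *Suppose that, for every $1\le s<\ell$, inequality (4) holds with $e_{is}\ge0$ and $\sum_ie_{is}=O(n/\ell)$. Then the revenue is $O(n)$.*

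*Proof.* Start from $u_{i1}\ge0$, sum (4), and use $\sum_{s<\sigma\le \ell}2^{-\sigma}=2^{-s}-2^{-\ell}$. This gives
$$\sum_{s\le\ell}2^{-s}u_{is}\ \ge\ \sum_{s\le\ell}(1-2^{s-\ell})a_{is}-2\sum_{s<\ell}e_{is}.$$
Bidder $i$ therefore pays $\sum_s(a_{is}-2^{-s}u_{is})\le2C+2\sum_se_{is}$ in expectation. Now sum over $i$. ∎

### 3.1 Submodular and Subadditive Bidders

**Theorem 3.1.** *For $2\le k\le m^{1/13}$, we have $\Pi_k(m)=\Omega(\sqrt{\log m})$ for submodular valuations and $\Pi_k(m)=\Omega(\log m)$ for subadditive valuations. The constants are absolute, and the bounds hold with identical marginals.*

*Proof.* Take the largest $n=4^\ell$ with $n^3\le m$. Then $k\le n^{1/4}$ for large $m$. Fix a prime $q\in[n^4,2n^4]$, and let $\mathcal P$ be the group of polynomials of degree less than $k$ over $\mathbb F_q$. For $Q\in\mathcal P$ put $\Gamma(Q)=\{Q(1),\dots,Q(n)\}$.

**Items.** We use sets $\mathcal C(w)\subseteq[M]$ of size $M/2$, indexed by $w\in\mathbb F_q^2\sqcup\mathcal P$. Any two of them must split $[M]$ into four parts, each of size at least $M/8$. To obtain them, pair up the elements of $[M]$ and let each set take a random element of each pair. By Hoeffding's inequality, two given sets fail with probability at most $2e^{-M/16}$. So $M$ can be logarithmic in the number of indices, which here means $M=O(k\log n)$.

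Level $s$ has $N=N_s$ *roles*. For each unordered pair of roles $r,r'$, including $r=r'$, it has a *block* $E_{rr'}$ of items, which is a copy of $[M]$. There is also a set $O$ of $n$ consolation items. In total there are at most $n^3$ items.

For $x,x'\in\mathbb F_q$, $y\in\mathcal P$ and $r<r'$, define the *halves*
$$H_{rr'}(x,x')=\mathcal C(x,x')\subseteq E_{rr'},\qquad H_{r'r}(x',x)=E_{rr'}\setminus\mathcal C(x,x'),\qquad H_r(y)=\mathcal C(y)\subseteq E_{rr}.$$
For a half $H$ of a block $E$, let
$$\varphi[H](S)=\max\Big\{0,\ 1-\frac{16}{M}\,\big|(S\cap E)\,\triangle\,H\big|\Big\}^2.$$
Say that $S$ *holds* $H$ if this number is positive. The choice of the sets $\mathcal C(w)$ gives two properties.

- **(P1)** Distinct halves of a block differ in at least $M/4$ items. So a bundle holds at most one half of each block.
- **(P2)** If disjoint bundles hold halves of the same block, those halves share fewer than $M/8$ items. So they are $H_{rr'}(x,x')$ and $H_{r'r}(x',x)$ for some $x,x'$ and $r\ne r'$.

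**Valuations.** A *label* of level $s$ is a triple $(r,x,y)$ of a role $r$, a *name* $x\in\mathbb F_q$ and a *pad* $y\in\mathcal P$. A type of level $s$ has one label $b_\sigma=(r_\sigma,x_\sigma,y_\sigma)$ for every level $\sigma\le s$. In the marginal distribution these labels are independent and uniform. The normalized valuation is
$$\hat v(S)=v^0(S)+\min\Big\{K,\ (K-\gamma)\,\mathbb I[S\cap O\ne\emptyset]+\sum_{\sigma<s}\big(\beta_{r_\sigma}+h_{b_\sigma}\big)(S)+\big(\beta_{r_s}+g_{b_s}\big)(S)\Big\}.\tag{5}$$
The functions $\beta$, $g$ and $h$ of a label depend only on the $N$ blocks of its role at its own level. To define them, for $\Gamma\subseteq\mathbb F_q$ let
$$\lambda_{r,x,\Gamma}=\frac1{N-1}\sum_{r'\ne r}\ \sum_{x'\in\Gamma}\varphi[H_{rr'}(x,x')]\ \in[0,1].$$

*Submodular case.* Put $\delta=\ell^{-1/2}$, $\gamma=\delta/2$, $v^0=0$, and
$$g_{r,x,y}=\varphi[H_r(y)]\,\lambda_{r,x,\mathbb F_q},\qquad h_{r,x,z}=\sum_{y\in\mathcal P}\varphi[H_r(y)]\,\big(1-\delta+\lambda_{r,x,\Gamma(y-z)}\big).$$

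**Claim 3.1.** *There are monotone functions $\beta_r$ with $\beta_r(\emptyset)=0$ such that all $\beta_r+g_{r,x,y}$ and $\beta_r+h_{r,x,z}$ are monotone and submodular. Moreover, $\beta_r(S)$ equals an absolute constant $\beta^*$ whenever $S$ has $M/2$ items in each block of role $r$.*

The proof is in Appendix A. Set $K=\beta^*+1$. Sums and truncations preserve monotone submodularity, so (5) is monotone and submodular.

*Subadditive case.* Put $\gamma=1/2$, $\beta^*=0$, $K=1$ and $v^0(S)=\mathbb I[S\ne\emptyset]$. Let $\beta_r(S)$ indicate that $S$ has more than $NM/2$ items in the blocks of role $r$. Let
$$g_{r,x,y}=\mathbb I\big[\varphi[H_r(y)]\,\lambda_{r,x,\mathbb F_q}=1\big],\qquad h_{r,x,z}=\sum_{y\in\mathcal P}g_{r,x,y}\cdot\min\{1,\ \ell\,\lambda_{r,x,\Gamma(y-z)}\}.$$
Both functions lie in $[0,1]$ and vanish unless $S$ has exactly $NM/2$ items in these blocks. Hence (5) is monotone. It lies in $[1,2]$ on nonempty sets, so it is subadditive.

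**The product prior.** Draw an independent uniform default name for each role of each level. A bidder who reports level $s$ *claims* the role in her level-$s$ label.

The *view* of bidder $i$ assigns a name $\xi_{r'}$ to each role $r'$ of each level. If exactly one other bidder claims $r'$, then $\xi_{r'}$ is that bidder's name at that level. Otherwise it is the default name. The view is *generic* if, at each level and for each $Q\in\mathcal P$, fewer than $4k$ roles have names in $\Gamma(Q)$. The view does not depend on the report of $i$.

Bidder $i$ *wins* if her view is generic and nobody else claims her role. A winner of level $s$ whose level-$s$ label is $(r,x,y)$ pays $2^s\gamma$ and receives
$$H_r(y)\cup\bigcup_{r'\ne r}H_{rr'}(x,\xi_{r'}).$$
Every other bidder receives a free consolation item. Two winners of the same level receive complementary halves of their common block, so the allocation is feasible.

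This mechanism is truthful. A truthful bidder of level $s$ has utility $2^s(v^0([m])+K-\gamma)$, whether or not she wins. Winning with another report of level $s$ costs the same and gives no more value. Bundles of higher levels contribute only through $v^0$.

It remains to consider a bundle that she can win at a lower level, say for role $r$. Genericity gives $\lambda_{r,x,\Gamma(Q)}\le4k/(N-1)\le1/(2\ell)$ for all $x$ and $Q$. If her true role at that level is $r$, this implies $h\le1-\gamma$. Otherwise $h=0$. In both cases $\beta\le\beta^*$, so $\beta+h\le K-\gamma$ and she does not gain.

Under $\mathbf F_{ind}$, condition on all levels and roles. The names in a view are then independent and uniform. So the view fails to be generic with probability at most $\ell q^k(n^2/q)^{4k}\le\ell q^{-k}\le1/2$. Each other bidder claims a given role with probability $1/n$. Hence a bidder of any level $s\ge1$ wins with probability at least $1/(2e)$, and
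$$\mathsf{OPT}(\mathbf F_{ind})\ \ge\ n\ell\gamma/(2e).\tag{6}$$

**The $k$-wise independent prior.** Draw independent uniform $P_1,\dots,P_\ell\in\mathcal P$, and give bidder $i$ the name $P_s(i)$ at level $s$. Levels, roles and pads remain independent. This defines a prior $\mathbf F\in\mathfrak F_k$.

Fix a truthful mechanism and a level $s<\ell$. Consider a bidder of level $s+1$ whose level-$s$ label is $(r,x,z)$. She can drop her last label and replace $z$ by $y=z+P_s$. The deviation may depend on $P_s$, because truthfulness holds at every profile.

The pad $z$ is uniform and independent of everything else. So her report, the other types and $P_s$ have the same joint law as when her true level is $s$. By (5), her true normalized value for the resulting bundle $S_i$ falls below that of the reported type by at most
$$\Delta_i=\big(g_{r,x,y}(S_i)-h_{r,x,y-P_s}(S_i)\big)^+.$$
Thus (4) holds with $e_{is}=\mathbf E[\Delta_i\mid i\text{ has level }s]$.

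Now fix a realization of the types, the polynomials and the allocation. Let $G$ be the set of level-$s$ bidders with $\Delta_i>0$. Each of them holds a half $H_r(y)$, so their roles are distinct by (P2). All their level-$s$ names lie in $\Gamma=\Gamma(P_s)$.

*Submodular case.* For $i\in G$, (P1) gives
$$\Delta_i=\varphi[H_r(y)](S_i)\cdot\big(\delta-1+\lambda_{r,x,\mathbb F_q\setminus\Gamma}(S_i)\big).$$
So $\Delta_i\le\delta$. Also, for all but fewer than $\delta N$ roles $r'\ne r$, the bundle $S_i$ holds some $H_{rr'}(x,x')$ with $x'\notin\Gamma$. Two members of $G$ cannot both do this in their common block, since (P2) would make $x'$ the other member's name. Hence $\binom{|G|}2\le|G|\,\delta N$, and
$$\sum_{i\in G}\Delta_i\le\delta(2\delta N+1)\le3N/\ell.$$

*Subadditive case.* Each $i\in G$ has $g_{r,x,y}(S_i)=1$ and $\lambda_{r,x,\Gamma}(S_i)<1/\ell$. By (P2), every other member of $G$ contributes $1/(N-1)$ to $\lambda_{r,x,\Gamma}(S_i)$. Hence $\sum_{i\in G}\Delta_i\le|G|\le N/\ell+1\le3N/\ell$.

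In both cases $\sum_ie_{is}\le2^s\cdot3N_s/\ell=3n/\ell$, and Lemma 3.1 gives $\mathsf{OPT}(\mathbf F)=O(n)$. By (6) the ratio is $\Omega(\ell\gamma)$, where $\ell=\Theta(\log m)$. ∎

### 3.2 Constrained Additive Bidders

Here the seller can share a contested item by lottery, as in (3). To defeat this, we build a prior in which some items are heavily overdemanded.

**Theorem 3.2.** *For every fixed $k\ge2$, constrained additive valuations have $\Pi_k(m)=\Omega\big((\log m)^{1/k}/\log\log m\big)$, even with identical marginals and a common feasible family.*

*Proof.* Let $q$ be the largest prime with $8^{q^k}\le m$, so that $q=\Theta((\log m)^{1/k})$. Put $\ell=q^k$, $h=\ell^2$ and $\delta=q^{1-k}/4$.

**Items and valuations.** Level $s$ has $h$ *classes* of items. Each class consists of $J_s=\lceil8N_s/q\rceil\le9N_s/q$ *pools*, and each pool has $q$ items, indexed by $\mathbb F_q$. For large $\ell$ there are at most $9\ell^24^\ell\le m$ items. A set is feasible if it lies in one level and has at most one item of each class.

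A type of level $s$ has a *target* item $x_c$ in each class $c$ of level $s$. It also has a *key* $\kappa_\sigma\in[h]$ for each level $\sigma<s$. In the marginal distribution all of these are independent and uniform. The normalized item values are:

- $1/h$ for each target;
- $1-\delta$ for every item of class $\kappa_\sigma$ at level $\sigma<s$;
- $0$ for all other items.

Thus $\hat v\le1$.

**The product prior.** Offer each type of level $s$ its set of targets at price $2^s\delta$. This is a menu profile, with total expected price $n\ell\delta$ and total expected value $n\ell$. Under $\mathbf F_{ind}$, at least $L$ other bidders request a given item with probability at most $1/L!$. For $L=\lceil\log_2(8/\delta)\rceil$ this is at most $\delta/4$. So (3) gives
$$\mathsf{OPT}(\mathbf F_{ind})\ \ge\ \frac{n\ell\delta}{4L}=\Omega\Big(\frac{nq}{\log\ell}\Big).\tag{7}$$

**The $k$-wise independent prior.** Levels and keys remain independent. The *participants* of level $s$ are the bidders of that level together with $Z_s$ fictitious ones. Each $Z_s$ is independent and uniform on $\{N_s+1,\dots,2N_s\}$. The fictitious participants will prevent the seller from inferring a bidder's level from the other types.

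Targets are generated independently in each class, as follows.

1. Each participant picks an independent uniform pool.
2. Each pool draws an independent uniform polynomial of degree less than $k$ over $\mathbb F_q$.
3. In a pool with at most $q$ participants, they receive uniformly random distinct points of $\mathbb F_q$. Their targets are the values of the polynomial at these points.
4. In a pool with more than $q$ participants, targets are independent and uniform.

Given the pools, any $k$ participants have independent uniform targets within their pools. So the resulting prior $\mathbf F$ lies in $\mathfrak F_k$.

If a pool has a constant polynomial and at most $q$ participants, call the item indexed by that constant *jammed*. The expected number of jammed items at level $s$ is at most
$$hJ_sq^{1-k}\le9hN_s/\ell.\tag{8}$$

**The deviation.** Fix a truthful mechanism, a bidder $i$ and a level $s<\ell$. Condition on $i$ having level $s$. Call her and the fictitious participants of this level *hidden*. There are $Z=Z_s+1$ hidden participants. A class is *deficient* if fewer than $\delta Z$ of them have jammed targets in it.

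**Claim 3.2.** *For large $\ell$, each class is deficient with probability at most $1/\ell$.*

The proof is in Appendix B. In each class, independently *mark* a uniformly random set of $\lceil\delta Z\rceil$ hidden participants with jammed targets. In a deficient class, choose the set among all hidden participants instead.

Given $Z$, $t_{-i}$ and the keys of $i$, the classes are independent, and within each class the hidden participants are exchangeable. So $i$ is marked independently in each class, with the same probability $\lceil\delta Z\rceil/Z\ge\delta$. Let $U$ be the number of classes in which she is unmarked. Let $\kappa$ be a uniform such class, or a uniform class if $U=0$. By symmetry, $\kappa$ is uniform on $[h]$ and independent of $t_{-i}$ and her keys.

Let $S'$ be her best feasible subset of the bundle $S_i$ she receives, with worthless items removed. Compare her normalized value for $S'$ with that of a type with keys $(\kappa_1,\dots,\kappa_{s-1},\kappa)$. If $S'$ lies in a lower level, the two values agree.

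Otherwise $S'$ consists of $d$ targets from marked classes and $d'\le U$ targets from unmarked classes. Averaged over $\kappa$, the difference is at most
$$\frac{d+d'}h-(1-\delta)\frac{d'}U\ \le\ \frac dh+\Big(\frac Uh-1+\delta\Big)^+,$$
where $0/0=0$. The last term has mean at most $h^{-1/2}=1/\ell$, by the variance of the binomial distribution. Each marked target is jammed or lies in a deficient class. So the expected difference is at most
$$e'_{is}=\frac1h\,\mathbf E\big[\text{number of jammed level-$s$ items in }S_i\ \big|\ i\text{ has level }s\big]+\frac2\ell.$$

Now suppose that $i$ has level $s+1$ and keys $\kappa_1,\dots,\kappa_s$. She can report level $s$ with her first $s-1$ keys. She draws the reported targets from their conditional law in the experiment above, given $t_{-i}$, these keys, and $\kappa=\kappa_s$. If that conditioning event has probability zero, she reports arbitrary targets.

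Ignore her values for items of level $s+1$, which can only help her. Her expected utility from the deviation is then a function of $t_{-i}$ and her keys, with values in $[-2^s,2^{s+1}]$. In both experiments the $s$ keys are uniform and independent of $t_{-i}$.

The law of $t_{-i}$ depends on her level only through the numbers of participants outside $[n]\setminus\{i\}$. At levels $s$ and $s+1$ these numbers are $(Z_s+1,Z_{s+1})$ in the first experiment and $(Z_s,Z_{s+1}+1)$ in the second. The two laws are therefore within total variation distance $2^{1-\ell}$. Hence (4) holds with $e_{is}=e'_{is}+3\cdot2^{-\ell}$.

Each jammed item goes to at most one bidder. So (8) gives
$$\sum_ie_{is}\le\frac{2^s}h\cdot\frac{9hN_s}{\ell}+O\Big(\frac n\ell\Big)=O\Big(\frac n\ell\Big).$$
By Lemma 3.1, $\mathsf{OPT}(\mathbf F)=O(n)$. Comparing with (7) completes the proof. ∎

### 3.3 Bidders with Complements

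With complements, even the welfare can collapse.

**Theorem 3.3.** *Monotone valuations have $\Pi_k(m)=\Omega\big(\sqrt{m/\log m}\,/k\big)$.*

*Proof.* Take $n$ bidders and a prime $q\in[2n^2,4n^2]$. Give bidder $i$ the role $i$, and use the blocks $E_{ii'}$ and halves of Section 3.1 for $i\ne i'$. No pads are needed, so $M=O(\log n)$ and there are $O(n^2\log n)$ items.

For $\xi\in\mathbb F_q^n$ put $B_i(\xi)=\bigcup_{i'\ne i}H_{ii'}(\xi_i,\xi_{i'})$. Call $\xi$ *generic* if it agrees with each vector $(Q(1),\dots,Q(n))$, $\deg Q<k$, in fewer than $2k$ places. The type of bidder $i$ is a uniform name $x_i\in\mathbb F_q$. Her value is $1$ if her bundle contains $B_i(\xi)$ for some generic $\xi$ with $\xi_i=x_i$, and $0$ otherwise.

Under $\mathbf F_{ind}$, the vector $x$ of names is generic with probability at least $1-(n^2/q)^k\ge1/2$. When the reported vector $x$ is generic, sell $B_i(x)$ to each bidder $i$ at price $1$. This is truthful and earns at least $n/2$.

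Now let $x_i=P(i)$ for a uniform polynomial $P$ of degree less than $k$. By (P2), the vector $\xi$ of a satisfied bidder agrees with $P$ at every satisfied bidder. So fewer than $2k$ bidders are satisfied, and the revenue is below $2k$. ∎

## 4 Robust Mechanisms

Fix a menu profile with total expected price $\mathsf{OPT}=\mathsf{OPT}(\mathbf F_{ind})$. Every mechanism below depends only on this profile and on the marginals.

### 4.1 Additive Valuations

**Theorem 4.1.** *For additive bidders, there is a truthful mechanism that earns at least $\mathsf{OPT}/6$ on every prior in $\mathfrak F_2$.*

*Proof.* Let $N_j(x)$ be the number of bidders who request item $j$ and value it at $x$ or more. Put
$$\lambda_j(x)=\mathbf E[N_j(x)],\qquad R_j=\max_xx\lambda_j(x),\qquad R=\sum_jR_j.$$
By (2), $\lambda_j(x)\le\min\{1,R_j/x\}$.

Apply Lemma 2.2 with $\alpha=1$ and $A=[n]$, giving each item to the requester who values it most. The value lost on item $j$ is $\int_0^\infty(N_j(x)-1)^+\,dx$. Under pairwise independence, its mean is at most
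$$\int_0^\infty\mathbf E\binom{N_j(x)}2\,dx\ \le\ \frac12\int_0^\infty\lambda_j(x)^2\,dx\ \le\ R_j.$$
So the discount auction earns at least $\mathsf{OPT}/2-R$.

Alternatively, offer each item $j$ to the bidders in turn, at the price that attains $R_j$. By Lemma 2.1 this earns at least $R/2$. Run the first mechanism with probability $1/3$ and the second with probability $2/3$. ∎

### 4.2 Nonadditive Valuations

**Theorem 4.2.** *For $k\ge2$, the price $\Pi_k(m)$ is $O(k+(\log m)^{1/k})$ for constrained additive valuations, $O(\sqrt{\log m})$ for XOS valuations, $O(\log m\log\log m)$ for subadditive valuations, and $O(\sqrt m\log m)$ for monotone valuations.*

*Proof.* Write $D=\mathsf{Rob}_k$ and $\Lambda=\lceil\log_2\log_2(4m)\rceil$. Put $\varepsilon=1/(8\Lambda)$ in the subadditive case and $\varepsilon=1/2$ in the other cases. Let $\tau\ge0$ be the smallest number with $\sum_i\Pr[v_i([m])>\tau]\le\varepsilon$.

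A bidder is *high* if $v_i([m])>\tau$, and *low* otherwise. Let $\mathcal E$ be the event that all bidders are low. By pairwise independence, given any one bidder's type, some other bidder is high with probability at most $\varepsilon$. Define
$$B=\sum_i\mathbf E\big[p_i\,\mathbb I[i\text{ low}]\big],\qquad W=\sum_i\mathbf E\big[v_i(X_i)\,\mathbb I[i\text{ low}]\big].$$
Then $B\le W$. Let $\mathsf{Wel}$ be the optimal welfare at the realized profile.

The proof has three steps. We first reduce the problem to bounding $B$, and then bound $W$. For XOS and constrained additive bidders, the discount auction then improves on the bound $B\le W$.

**Claim 4.1.** *We have* (a) $\varepsilon\tau\le3D/2$; (b) $\mathsf{OPT}\le B+4D$; (c) $\inf_{\mathbf F\in\mathfrak F_k}\mathbf E_{\mathbf F}[\mathsf{Wel}\cdot\mathbb I[\mathcal E]]\le D\ln m+\tau$.

*Proof.* (a) Offer the grand bundle to the bidders in turn at price $\tau$. Since $\sum_i\Pr[v_i([m])\ge\tau]\ge\varepsilon$, Lemma 2.1 shows that it sells with probability at least $2\varepsilon/3$.

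(b) High types with $p_i\le\tau$ contribute at most $\varepsilon\tau\le3D/2$ to $\mathsf{OPT}$. For the remaining high types, let bidder $i$ buy any option of her menu priced above $\tau$, provided that all other bidders are low. Break ties toward her own option. A low bidder never buys, so at most one bidder is served. The revenue is at least $\frac12\sum_i\mathbf E[p_i\,\mathbb I[p_i>\tau]]$. So these types contribute at most $2D$.

(c) We may assume $\tau>0$. Run VCG with a fee $c$ for every nonempty bundle, that is, maximize $\sum_i(v_i(S_i)-c\,\mathbb I[S_i\ne\emptyset])$. If $n_c\le m$ bidders are served, the revenue is at least $c\,n_c$.

As a function of $c$, the maximum is piecewise linear with slope $-n_c$. On $\mathcal E$ it vanishes at $c=\tau$. Hence, on $\mathcal E$,
$$\mathsf{Wel}=\int_0^\tau n_c\,dc\ \le\ \tau+\int_{\tau/m}^\tau n_c\,dc.$$
Draw $c$ from $[\tau/m,\tau]$ with density $1/(c\ln m)$. The expected revenue on $\mathcal E$ is then at least $(\mathsf{Wel}-\tau)/\ln m$. ∎

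**Claim 4.2.** *For every $\mathbf F\in\mathfrak F_2$, the quantity $\mathbf E_{\mathbf F}[\mathsf{Wel}\cdot\mathbb I[\mathcal E]]$ is at least $W/16$ for XOS valuations, $W/(8\Lambda)$ for subadditive valuations, and $(W-\tau\sqrt m)/(16\sqrt m)$ for monotone valuations.*

*Proof.* *XOS.* Keep each request with probability $1/4$. Give each kept bidder the items of her request that lie in no other kept request. Condition on a low bidder's type, on her request, and on its being kept. For a given item, the probability that it is contested or that $\mathcal E$ fails is at most $1/4+1/2$. Summing the XOS weights gives $W/16$.

*Subadditive.* We follow [13]. For a type $t$ and a bundle $X$, let $f_{t,X}(\eta)$ be the largest value of $\mathbf E[v_t(S)]$ over random sets $S\subseteq X$ that contain each item with probability at most $\eta$. Put
$$\Phi(\eta)=\sum_i\mathbf E\big[f_{t_i,X_i}(\eta)\,\mathbb I[i\text{ low}]\big].$$
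Then $\Phi(1/2)\ge W/2$ and $\Phi(\eta)\le\eta mW$. Starting from $1/2$ and squaring $\Lambda$ times gives a number at most $1/(4m)$. So some $\eta$ satisfies $\Phi(\eta)-\Phi(\eta^2)\ge W/(4\Lambda)$.

Let each bidder draw $S_i\subseteq X_i$ attaining $f_{t_i,X_i}(\eta)$, and let $U_i$ be the union of the other bidders' sets. Given $(t_i,X_i)$, the set $U_i$ is independent of $S_i$ and contains each item with probability at most $\eta$. So $S_i\cap U_i$ contains each item with probability at most $\eta^2$. By subadditivity, the disjoint sets $S_i\setminus U_i$ are worth at least $\Phi(\eta)-\Phi(\eta^2)$ to the low bidders in expectation. Restricting to $\mathcal E$ costs at most $\varepsilon W=W/(8\Lambda)$.

*Monotone.* By (2), the expected number of requests with more than $\sqrt m$ items is at most $\sqrt m$. They contribute at most $\tau\sqrt m$ to $W$. Keep each smaller request with probability $1/(4\sqrt m)$, and grant it if it meets no other kept request. For a kept request of a low bidder, the probability that it is granted and $\mathcal E$ holds is at least $1/4$. ∎

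The two claims give $W=O(D\log m\log\log m)$ for subadditive valuations and $W=O(D\sqrt m\log m)$ for monotone valuations. Since $\mathsf{OPT}\le W+4D$, these two cases are complete.

For XOS valuations, including constrained additive ones, the claims give
$$W\le16D(\ln m+3).\tag{9}$$
Assume $B>0$. In both remaining cases, we use the revenue bound of the discount auction on $\mathcal E$, and the bound $0$ elsewhere.

**Case 1: XOS valuations.** Put each bidder in $A$ independently with probability $\eta$, and take $\alpha=1$. In Lemma 2.2, give each member of $A$ the items of her request that no other member requests. Given her type and request, she loses each item with probability at most $\eta$. So she loses at most an $\eta$ fraction of her value in expectation. If she is low, then $\mathcal E$ holds with probability at least $1/2$. Therefore
$$D\ \ge\ \eta B/4-\eta^2W.$$
Taking $\eta=B/(8W)$ gives $B\le8\sqrt{DW}$. By (9), $B=O(D\sqrt{\log m})$.

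**Case 2: constrained additive valuations.** Let $L\ge2k$, and let $N$ count the bidders other than $i$ who request item $j$. Given $t_i$, their requests are $(k-1)$-wise independent. By (2), $\mathbf E\binom N{k-1}\le1/(k-1)!$, and so
$$\Pr[N\ge L\mid t_i]\ \le\ \frac1{L(L-1)\cdots(L-k+2)}\ \le\ \Big(\frac2L\Big)^{k-1}.$$
Inequality (3) now gives
$$D\ \ge\ \frac1L\Big(\frac B4-\Big(\frac2L\Big)^{k-1}W\Big).$$
Put $y=(8W/B)^{1/(k-1)}\ge1$ and $L=\max\{2k,\lceil2y\rceil\}$. Then $B\le8LD$. So either $B\le16kD$ or $B\le24yD$. In the second case $(B/D)^k\le8\cdot24^{k-1}\,W/D$, and (9) gives $B=O(D(\log m)^{1/k})$.

In both cases Claim 4.1(b) completes the proof. ∎

Theorems 3.1–3.3, 4.1 and 4.2 together prove Theorem 1.1.

## A Proof of Claim 3.1

Fix a role $r$. Number its blocks $E^0=E_{rr},E^1,\dots,E^{N-1}$. Give them weights $w_0=1$ and $w_b=1/(N-1)$ for $b\ge1$. Put $z_b=|S\cap E^b|/M$ and $\psi(z)=3z-z^2$, and define
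$$\beta_r(S)=2048\,\Big[\psi\Big(\frac12\sum_bw_bz_b\Big)+\sum_bw_b\,\psi(z_b)\Big].$$
If all $z_b=1/2$, this equals $\beta^*=7680$.

Consider distinct items $j\in E^b$ and $j'\in E^{b'}$ outside $S$. Since $\psi'\ge1$ on $[0,1]$, adding $j$ increases $\beta_r$ by at least $2048w_b/M$. Since $\psi''=-2$, the second difference of $\beta_r$ in $j,j'$ is at most $-4096w_b/M^2$ if $b=b'$. If $b\ne b'$, it equals $-1024w_bw_{b'}/M^2$.

The function $u\mapsto\max\{0,1-16u\}^2$ is $32$-Lipschitz on $u\ge0$, and its derivative is $512$-Lipschitz. So each $\varphi[H]$ has first differences at most $32/M$ and second differences at most $512/M^2$, in absolute value.

We may take $M\ge16$. By (P1), the four sets $S$, $S+j$, $S+j'$ and $S+j+j'$ then hold at most one half of each block between them. On these four sets, each of $g$ and $h$ therefore has the form
$$\varphi_0\cdot\Big(c_0+\sum_{b\ge1}w_bc_b\varphi_b\Big).$$
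Here the $c_b\in[0,1]$ are constants, and $\varphi_b$ is the function $\varphi[H]$ of a single half of $E^b$.

In absolute value, the first difference of this expression in $j$ is at most $64w_b/M$. Its second difference is at most $1024w_b/M^2$ if $b=b'$, and at most $1024w_bw_{b'}/M^2$ otherwise. After adding $\beta_r$, all first differences are nonnegative and all second differences are nonpositive. ∎

## B Proof of Claim 3.2

By Chebyshev's inequality, fewer than $2N_s$ other bidders have level $s$, except with probability $O(1/N_s)$. Condition on such a choice of levels and on $Z$. There are then at most $4N_s$ participants, and $Z>N_s$.

Fix a class and a hidden participant. The expected number of other participants in her pool is at most $4N_s/J_s\le q/2$. By Markov's inequality, her pool has at most $q$ participants with probability at least $1/2$. Independently, its polynomial is constant with probability $q^{1-k}=4\delta$. So the number $Y$ of hidden participants with jammed targets satisfies $\mathbf E[Y]\ge2\delta Z$.

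The variable $Y$ is a function of $O(N_s)$ independent pool choices and polynomials. Changing one of them affects at most two pools, and each pool contributes between $0$ and $q$ to $Y$. The Efron–Stein inequality gives $\operatorname{Var}(Y)=O(N_sq^2)$. By Chebyshev's inequality,
$$\Pr[Y<\delta Z]=O\Big(\frac{q^2}{\delta^2N_s}\Big)=O(\ell^2\,2^{-\ell}).$$
Together with the exceptional probability $O(1/N_s)$, this is at most $1/\ell$ for large $\ell$. ∎
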